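\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\del}{\partial}
\newcommand{\lap}{\triangle}
\newcommand{\inv}{^{-1}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\grad}{\nabla}
\newcommand{\E}{\boldsymbol{\mathrm{E}}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Stochastic flows detect the singularities of viscous fluids}
\author{Claude}
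\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $X$ in the stochastic Lagrangian formulation of the periodic three dimensional Navier-Stokes equations. An almost sure bound on $\grad X$ implies regularity, and Iyer proposed looking for bounds that hold only with non-zero probability. We prove that these already imply regularity. Without forcing, if $X$ is $M$-bi-Lipschitz at a single time with probability $p>0$, then the vorticity at that time is at most $C(M,p)$ times its initial size, for every viscosity. At a blow-up time the flow almost surely ceases to be Lipschitz, and it does so exactly on the singular set. At a Type~I singularity its gradient almost surely grows like a power.
\end{abstract}
\maketitle

\section{Introduction}
The velocity $u$ of a viscous incompressible fluid driven by a force $f$ obeys the Navier-Stokes equations
\begin{equation}\label{e:ns}
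\del_t u + (u\cdot\grad)u - \nu\lap u + \grad P = f, \qquad \grad\cdot u = 0.
\end{equation}
When $\nu=0$ and $f=0$, Cauchy's formula says that the vorticity $\omega=\curl u$ is pushed forward by the flow map. By the criterion of Beale, Kato and Majda \cite{bkm}, an ideal fluid therefore stays smooth for as long as its flow map stays Lipschitz.

Several substitutes for this picture exist when $\nu>0$. Le Jan and Sznitman \cite{ljs} represent $u$ by a branching process. Busnello, Flandoli and Romito \cite{bfr} represent $\omega$ by noisy particle paths, and Constantin \cite{elns} works with diffusing labels. The closest analogue of the inviscid theory is due to Iyer \cite{iyer} and to Constantin and Iyer \cite{ci}. They consider the flow of the equation
\begin{equation}\label{e:X}
dX_t = u(X_t,t)\,dt + \sqrt{2\nu}\,dB_t, \qquad X_0(a)=a,
\end{equation}
where one Brownian motion $B$ moves all particles. For $f=0$ they show that
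\begin{equation}\label{e:ci}
\omega(t) = \E\left[ (\grad X_t\,\omega_0)\circ A_t \right], \qquad A_t = X_t\inv .
\end{equation}
The formulation yields local existence \cite{iyer} and global existence at small Reynolds number \cite{iyer2}. The mean and covariance of the associated Weber field are studied in \cite{maha}.

By \eqref{e:ci}, a bound on $\grad X$ that holds for almost every Brownian path prevents blow-up. In the introduction of \cite{iyer}, Iyer proposed the apparently weaker goal of an exponential bound on $\grad X$ that holds with non-zero probability. Formula \eqref{e:ci} gives no direct information from such a bound. It averages over all paths, and the paths on which nothing is known could dominate the average.\smallskip

We show that they cannot. One bound on $\grad X_t$ with non-zero probability controls every moment of $\grad X_t$, with constants that do not depend on the drift, the viscosity or the time. This gives a viscous version of Cauchy's estimate, and shows that the bound proposed in \cite{iyer} is \emph{equivalent} to global regularity. It also shows that one typical Brownian path suffices to locate the whole singular set. To our knowledge these statements are new.

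Singular solutions are now available. OpenAI \cite{openai} constructed a finite time singularity of \eqref{e:ns} with a smooth force, and Lei and Ren \cite{lr} gave a simplified proof. Our results then show that, with a smooth force, the proposed bound is false. Alp\"oge and Buckmaster have announced an unforced Type~I singularity (see \cite[\S1.3]{lr}). We do not use this announcement, but our last theorem concerns singularities of that type.

The moment bound belongs to the family of inequalities of Ottaviani and Hoffmann-J\o rgensen \cite{hj,lt} for sums of independent variables. Khare and Rajaratnam \cite{kr} extended these to semigroups with a metric invariant on both sides. The Lipschitz constant of a diffeomorphism has no such invariance, and our flows have no symmetry. We handle this by centering the flow along one well chosen Brownian path. For Type~I singularities we use a lemma of Furstenberg \cite{furstenberg} and the relation between stretching and entropy found by Baxendale \cite{bax}, in the Fisher information form of Bedrossian, Blumenthal and Punshon-Smith \cite{bbp}.

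We do not decide whether unforced solutions are globally regular. Nor do we address the other problem raised in \cite{iyer}, the inviscid limit in a domain with boundary.\smallskip

Section~\ref{s:results} fixes notation and states the results. Section~\ref{s:bounds} proves the moment bounds, which involve no fluid mechanics. Section~\ref{s:reg} applies them to \eqref{e:ns}, and Section~\ref{s:typeI} treats Type~I singularities.

\section{Notation and description of results}\label{s:results}
We work on $\T^3=\R^3/\mathbb{Z}^3$ and identify functions on $\T^3$ with periodic functions. Throughout, $\nu>0$, the datum $u_0$ is smooth and divergence free, and $f$ is smooth on $\T^3\times[0,\infty)$. We let $u$ be the smooth solution of \eqref{e:ns} on its maximal interval of existence $[0,T)$.

For $s\leqs t<T$, let $X_{s,t}$ be the flow of \eqref{e:X} started at time $s$, so that $X_t=X_{0,t}$. The noise is additive, so $X_{s,t}$ is a smooth volume preserving diffeomorphism for every continuous path $B$. Matrices carry the operator norm. The \emph{distortion} of a diffeomorphism $g$ is
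\begin{equation*}
K(g) = \max\left\{ \norm{\grad g}_{L^\infty},\ \norm{\grad (g\inv)}_{L^\infty} \right\}.
\end{equation*}
If $g$ preserves volume then $\norm{\grad g}_{L^\infty}\leqs K(g)\leqs\norm{\grad g}_{L^\infty}^2$. So a bound on $K(X_t)$ is the same thing as a bound on $\grad X_t$.

Our first theorem is an a priori estimate.

\begin{theorem}\label{t:apriori}
Let $t<T$, $M>1$, $0<p\leqs1$ and $1\leqs r\leqs\infty$.
\begin{enumerate}[\upshape(i)]
\item If $f=0$ and $\prob(K(X_t)\leqs M)\geqs p$, then
\begin{equation*}
\norm{\omega(t)}_{L^r}\leqs \exp\big(2M^{50/p}\big)\,\norm{\omega_0}_{L^r}.
\end{equation*}
\item For any $f$, if $\prob\big(\sup_{s\leqs t}K(X_s)\leqs M\big)\geqs p$, then
\begin{equation*}
\norm{\omega(t)}_{L^r}\leqs M^2p^{1-M^2}\Big(\norm{\omega_0}_{L^r}+\int_0^t\norm{\curl f}_{L^r}\,ds\Big).
\end{equation*}
\end{enumerate}
\end{theorem}

The constants involve neither $\nu$ nor $t$. Part (i) assumes nothing about the flow before time $t$. Comparing the theorem with Leray's lower bound on the enstrophy gives the following.

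\begin{theorem}\label{t:blowup}
Suppose $T<\infty$, and put $\ell(t)=\log\frac1{T-t}$.
\begin{enumerate}[\upshape(i)]
\item There is a constant $C$ such that, for all $t$ close to $T$ and all $M>1$,
\begin{equation}\label{e:smallball}
\prob\Big(\sup_{s\leqs t}K(X_s)\leqs M\Big)\leqs\big(CM^2(T-t)^{1/4}\big)^{1/(M^2-1)}.
\end{equation}
For each $\beta<\frac12$, almost surely $\sup_{s\leqs t}K(X_s)\geqs\ell(t)^\beta$ for all $t$ close to $T$.
\item If $f=0$ then $K(X_t)\to\infty$ in probability. More precisely, for all $t$ close to $T$ and all $M>1$ we have $\prob(K(X_t)\leqs M)\leqs 100\log M/\log\ell(t)$.
\end{enumerate}
\end{theorem}

This determines the status of the bound proposed in \cite{iyer}.

\begin{cor}\label{c:iyer}
If $f=0$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item With non-zero probability there is a finite $C$, which may depend on the path, such that $\norm{\grad X_t}_{L^\infty}\leqs Ce^{Ct}$ for all $t<T$.
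\item $T=\infty$.
\item $\norm{\grad X_t}_{L^\infty}$ is bounded by one constant, for all paths and all $t<T$.
\end{enumerate}
On the other hand, for every $\nu>0$ there is a smooth force for which the solution starting from rest has $T<\infty$ and $\sup_{t<T}\norm{\grad X_t}_{L^\infty}=\infty$ almost surely.
\end{cor}

The flow also locates the singularities. When $T<\infty$, let $\Sigma$ be the set of points $x$ such that $u$ is unbounded in every cylinder $B(x,\delta)\times(T-\delta^2,T)$.

\begin{theorem}\label{t:singset}
Suppose $T<\infty$. Almost surely,
\begin{equation*}
\Sigma=\Big\{x\in\T^3 \;\Big|\; \limsup_{y\to x,\ t\uparrow T}|\grad A_t(y)|=\infty\Big\}.
\end{equation*}
\end{theorem}

We do not claim that the logarithmic rates in Theorem~\ref{t:blowup} are optimal. For singularities with the self-similar rate we improve them to a power.

\begin{theorem}\label{t:typeI}
For every $C_*$ there is $\gamma=\gamma(C_*)>0$ with the following property. Suppose $f=0$, $T<\infty$, and $\norm{u(t)}_{L^\infty}\leqs C_*\sqrt{\nu/(T-t)}$ for all $t<T$. Then
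\begin{equation*}
\liminf_{t\uparrow T}\frac{\E\log K(X_t)}{\ell(t)}\geqs\gamma,
\qquad\text{and}\qquad
\limsup_{t\uparrow T}\frac{\log K(X_t)}{\ell(t)}\geqs\gamma \quad\text{almost surely}.
\end{equation*}
\end{theorem}

In other words, a Type~I singularity has a positive Lagrangian stretching exponent in self-similar time.

\section{The distortion of a flow and bounds.}\label{s:bounds}
Let $\G$ be the group of $C^1$ diffeomorphisms of $\R^3$ that commute with integer translations, with the $C^1$ topology. We write $|g|=\log K(g)$. This is a continuous non-negative function on $\G$ that vanishes at the identity, and
\begin{equation}\label{e:length}
|g\inv|=|g|,\qquad |g\circ g'|\leqs|g|+|g'|.
\end{equation}
These are the only properties of $K$ used in this section. Fix $t>0$, and let $(\mathcal F_s)$ be the filtration of $B$.

\begin{defn}
A \emph{Brownian flow} is a family of random elements $Y_{s,s'}\in\G$, for $0\leqs s\leqs s'\leqs t$, with three properties. It is continuous in $(s,s')$. It satisfies $Y_{s',s''}\circ Y_{s,s'}=Y_{s,s''}$. Finally, $Y_{s,s'}$ is a jointly measurable function of $s$, $s'$ and the increments of $B$ on $[s,s']$.
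\end{defn}

The flow of \eqref{e:X} is a Brownian flow for any smooth periodic drift. If $Y$ is a Brownian flow and $g_s$ is a deterministic continuous path in $\G$, then $g_{s'}\inv\circ Y_{s,s'}\circ g_s$ is another one. We will use the strong Markov property of $B$ in the following form: given $\mathcal F_\tau$, the flow after a stopping time $\tau$ has the law of the flow after the fixed time $s$, evaluated at $s=\tau$.

Put $\osc[s,s']=\max_{s\leqs r\leqs r'\leqs s'}|Y_{r,r'}|$. The first lemma compares the number of oscillations of size $b$ with a Poisson variable.

\begin{lemma}\label{l:poisson}
Let $b,q>0$ and $\kappa=e^{qb}$. If $\prob(\osc[0,t]<b)\geqs p>0$, then
\begin{equation*}
\E\, e^{q\osc[0,t]}\leqs\kappa\,p^{1-\kappa}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\pi(s)=\prob(\osc[s,t]<b)\geqs p$. Let $\sigma(s)$ be the first $s'\in[s,t]$ with $\osc[s,s']=b$, and put $\sigma(s)=\infty$ if there is none. Let $N(s)$ be the number of finite terms in the sequence $\sigma(s),\sigma(\sigma(s)),\dots$. It is finite by continuity, and \eqref{e:length} gives $\osc[0,t]\leqs(N(0)+1)b$. So it is enough to prove that
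\begin{equation}\label{e:induct}
F_n(s):=\E\,\kappa^{\min\{N(s),n\}}\leqs\pi(s)^{1-\kappa}\qquad\text{for all } s \text{ and } n .
\end{equation}
This is clear for $n=0$. Assume it for $n$, fix $s$, and write $\sigma=\sigma(s)$. For $s'\in[s,t]$ let
\begin{equation*}
S(s')=\prob(\sigma>s')=\prob(\osc[s,s']<b).
\end{equation*}
If $\osc[s,t]<b$ then $\osc[s,s']<b$ and $\osc[s',t]<b$, and these two events are independent. Hence $\pi(s)\leqs S(s')\,\pi(s')$. By the strong Markov property and the induction hypothesis,
\begin{align*}
F_{n+1}(s)&=\pi(s)+\kappa\,\E\big[F_n(\sigma);\ \sigma\leqs t\big]\\
&\leqs\pi(s)+\pi(s)^{1-\kappa}\,\E\big[\kappa S(\sigma)^{\kappa-1};\ \sigma\leqs t\big].
\end{align*}
The function $S$ is right continuous and non-increasing, with $S(s)=1$ and $S(t)=\pi(s)$. Since $x\mapsto x^\kappa$ is convex,
\begin{equation*}
\E\big[\kappa S(\sigma)^{\kappa-1};\ \sigma\leqs t\big]=-\int_{(s,t]}\kappa S^{\kappa-1}\,dS\leqs-\int_{(s,t]}d(S^\kappa)=1-\pi(s)^\kappa .
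\end{equation*}
Substituting this above gives \eqref{e:induct} for $n+1$.
\end{proof}

A bound at the final time says nothing about $|Y_{0,s}|$ for $s<t$, since the flow may stretch enormously and then undo the stretching. The next lemma shows that such a large excursion is deterministic up to a bounded error.

\begin{lemma}[Centering]\label{l:center}
Suppose $m>0$ and $\prob(|Y_{0,t}|\leqs m)\geqs p>0$. Then there is a deterministic continuous path $g_s\in\G$, starting at the identity and with $|g_t|\leqs m$, such that
\begin{equation*}
\prob\Big(\sup_{s\leqs t}|g_s\inv\circ Y_{0,s}|\leqs 25m/p\Big)\geqs\tfrac12 .
\end{equation*}
\end{lemma}
\begin{proof}
Let $G$ be the event $\{|Y_{0,t}|\leqs m\}$, and let $\Phi(s,g)=\prob(|Y_{s,t}\circ g|\leqs m)$. By continuity of the flow and Fatou's lemma, $\Phi$ is upper semicontinuous. By independence of increments, $\Phi(s,Y_{0,s})=\prob(G\,|\,\mathcal F_s)$.

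Given a finite set of times, let $\theta$ be the first of them at which $\Phi(s,Y_{0,s})<p/2$, with $\theta=\infty$ if there is none. Then
\begin{equation*}
\prob(G\cap\{\theta<\infty\})=\E\big[\Phi(\theta,Y_{0,\theta});\ \theta<\infty\big]\leqs p/2 .
\end{equation*}
Let the finite set increase to a countable dense subset of $[0,t]$. Since $\prob(G)\geqs p$, some outcome in $G$ satisfies $\Phi(s,Y_{0,s})\geqs p/2$ on this dense set. By upper semicontinuity it does so for every $s$. Let $g_s$ be the value of $Y_{0,s}$ at this outcome. Then $|g_t|\leqs m$.

Now consider the Brownian flow $W_{s,s'}=g_{s'}\inv\circ Y_{s,s'}\circ g_s$. By \eqref{e:length} and the choice of $g$,
\begin{equation}\label{e:tail}
\prob(|W_{s,t}|\leqs2m)\geqs\Phi(s,g_s)\geqs p/2\qquad\text{for every } s\in[0,t].
\end{equation}
For $j\geqs1$, let $\tau_j$ be the first time at which $|W_{0,s}|=5mj$. On $\{\tau_j\leqs t\}$ we have $\big||W_{0,t}|-5mj\big|\leqs|W_{\tau_j,t}|$. So the strong Markov property and \eqref{e:tail} give
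\begin{equation*}
\prob\big(\big||W_{0,t}|-5mj\big|\leqs2m\big)\geqs\tfrac p2\,\prob(\tau_j\leqs t).
\end{equation*}
The events on the left are disjoint for different $j$, and hence $\sum_j\prob(\tau_j\leqs t)\leqs2/p$. The terms of this sum decrease, so $\prob(\tau_j\leqs t)\leqs2/(pj)$. We finish by taking $j=\lceil4/p\rceil\leqs5/p$.
\end{proof}

\begin{prop}\label{p:moments}
Let $Y$ be a Brownian flow, $M>1$, $0<p\leqs1$ and $q>0$.
\begin{enumerate}[\upshape(i)]
\item If $\prob(K(Y_{0,t})\leqs M)\geqs p$, then $\E K(Y_{0,t})^q\leqs\exp\big(2M^{50q/p}\big)$.
\item If $\prob\big(\sup_{s\leqs t}K(Y_{0,s})\leqs M\big)\geqs p$, then
\begin{equation*}
\E\sup_{s\leqs s'\leqs t}K(Y_{s,s'})^q\leqs M^{2q}\,p^{1-M^{2q}} .
\end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
We begin with (ii). Since $Y_{s,s'}=Y_{0,s'}\circ Y_{0,s}\inv$, we have $\osc[0,t]\leqs2\log M$ with probability at least $p$. Apply Lemma~\ref{l:poisson} with $b>2\log M$, and let $b$ decrease to $2\log M$.

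For (i), take $g$ and $W$ from Lemma~\ref{l:center} with $m=\log M$. Apply (ii) to $W$, with $M^{25/p}$ in place of $M$ and $\frac12$ in place of $p$. Writing $\kappa=M^{50q/p}$, we get $\E K(W_{0,t})^q\leqs\kappa2^{\kappa-1}$. Since $Y_{0,t}=g_t\circ W_{0,t}$ and $K(g_t)^q\leqs M^q\leqs\kappa$, it follows that $\E K(Y_{0,t})^q\leqs\kappa^22^{\kappa}\leqs e^{2\kappa}$.
\end{proof}

\section{Regularity from a bound with non-zero probability.}\label{s:reg}
We need formula \eqref{e:ci} with a source term and a general drift. It is due to Constantin and Iyer \cite{ci}, and we include the short proof. For $g\in\G$ and a vector field $\Theta$, write $g_*\Theta=(\grad g\,\Theta)\circ g\inv$.

\begin{lemma}\label{l:cauchy}
Let $v$, $\Theta$ and $F$ be smooth vector fields on $\T^3\times[0,t]$ such that
\begin{equation}\label{e:passive}
\del_s\Theta+(v\cdot\grad)\Theta-(\Theta\cdot\grad)v-\nu\lap\Theta=F,
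\end{equation}
and let $Y$ be the flow of \eqref{e:X} with drift $v$. Then
\begin{equation*}
\Theta(t)=\E\big[(Y_{0,t})_*\Theta(0)\big]+\int_0^t\E\big[(Y_{s,t})_*F(s)\big]\,ds.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $x$, and put $Z_\tau=Y_{t-\tau,t}\inv(x)$ and $J_\tau=\grad Y_{t-\tau,t}(Z_\tau)$. In terms of the Brownian motion $\tilde B_\tau=B_{t-\tau}-B_t$ we have
\begin{equation*}
dZ=-v(Z,t-\tau)\,d\tau+\sqrt{2\nu}\,d\tilde B,\qquad dJ=J\,\grad v(Z,t-\tau)\,d\tau .
\end{equation*}
By It\^o's formula and \eqref{e:passive}, the process
\begin{equation*}
J_\tau\Theta(Z_\tau,t-\tau)+\int_0^\tau J_{\tau'}F(Z_{\tau'},t-\tau')\,d\tau'
\end{equation*}
is a bounded martingale. Equate its expectations at $\tau=0$ and $\tau=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:apriori}]
The vorticity solves \eqref{e:passive} with $v=u$ and $F=\curl f$. If $g$ preserves volume then $\norm{g_*\Theta}_{L^r}\leqs K(g)\norm{\Theta}_{L^r}$. Hence Lemma~\ref{l:cauchy} gives
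\begin{equation*}
\norm{\omega(t)}_{L^r}\leqs\E K(X_t)\,\norm{\omega_0}_{L^r}+\int_0^t\E K(X_{s,t})\,\norm{\curl f(s)}_{L^r}\,ds .
\end{equation*}
Both parts now follow from Proposition~\ref{p:moments} with $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blowup}]
The function $y=1+\norm{\omega}_{L^2}^2$ satisfies the usual enstrophy inequality $y'\leqs Cy^3$ on $[0,T)$. It is unbounded, because $T$ is maximal. Integrating from $t$ to $T$ gives Leray's bound \cite{leray},
\begin{equation}\label{e:leray}
\norm{\omega(t)}_{L^2}\geqs c\,(T-t)^{-1/4}\qquad\text{for } t \text{ close to } T.
\end{equation}
Let $p$ be the probability in \eqref{e:smallball}. If $p>0$, Theorem~\ref{t:apriori}(ii) and \eqref{e:leray} give $p^{M^2-1}\leqs CM^2(T-t)^{1/4}$, which is \eqref{e:smallball}.

Next fix $\beta'$ with $\max\{\beta,0\}<\beta'<\frac12$. Use \eqref{e:smallball} with $T-t=e^{-n}$ and $M=n^{\beta'}$. For large $n$ the right side is at most $\exp(-n^{1-2\beta'}/5)$, which is summable. The Borel-Cantelli lemma, together with the monotonicity of the supremum in $t$, completes the proof of (i).

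For (ii), let $p=\prob(K(X_t)\leqs M)>0$. By Theorem~\ref{t:apriori}(i) and \eqref{e:leray}, we have $2M^{50/p}\geqs\frac14\ell(t)-C$. So $M^{50/p}\geqs\ell(t)^{1/2}$ for $t$ close to $T$, and we take logarithms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iyer}]
Theorem~\ref{t:blowup} shows that (a) implies (b), and (c) clearly implies (a). For a global unforced periodic solution it is standard that $\norm{\grad u}_{L^\infty}$ decays exponentially. Since $\norm{\grad X_t}_{L^\infty}\leqs\exp\int_0^t\norm{\grad u}_{L^\infty}$, (b) implies (c).

For the last statement we use the theorem of \cite{openai}, in the form stated in \cite[\S1.1]{lr}. There is $f\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution of \eqref{e:ns} on $\R^3\times[0,1)$, with $\nu=1$, that starts from rest and is unbounded as $t\uparrow1$. Its velocity and pressure are supported in a fixed compact set. After rescaling and periodizing we obtain such a solution on $\T^3$ for any $\nu>0$, and Theorem~\ref{t:blowup}(i) applies to it.
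\end{proof}

To prove Theorem~\ref{t:singset} we use two classical facts. The compact set $\Sigma$ has zero one dimensional Hausdorff measure \cite{ckn}. On a compact set disjoint from $\Sigma$, all space derivatives of $u$ are bounded up to time $T$ \cite{serrin}.

\begin{proof}[Proof of Theorem~\ref{t:singset}]
Let $\Sigma'$ be the random closed set on the right side. Suppose first that $x\notin\Sigma$, and choose $\delta$ so that the closed ball of radius $2\delta$ about $x$ misses $\Sigma$. The velocity is bounded on this ball, and $B$ is continuous. So if $s$ is close enough to $T$, a trajectory that lies in $B(x,\delta)$ at a time $t\in(s,T)$ stays in $B(x,2\delta)$ during $[s,t]$. Gronwall's lemma then bounds $\grad X_{s,t}\inv$ on $B(x,\delta)$, uniformly in $t$. Since $A_t=A_s\circ X_{s,t}\inv$, we get $x\notin\Sigma'$.

For the converse, call $(z,a,b)$ a \emph{shell} if $z$ is a rational point, $0<a<b<\frac14$ are rational, and $\Sigma$ meets $B(z,a)$ but misses $\{a\leqs|x-z|\leqs b\}$. If $x\in\Sigma$, the distances from $x$ to points of $\Sigma$ form a compact null set. Hence there are shells with $x\in B(z,a)$ and $b$ arbitrarily small. There are only countably many shells. So it suffices to show, for one fixed shell, that $\Sigma'$ almost surely meets the closure of $B(z,b)$.

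Let $a'=(a+b)/2$. Choose smooth cutoffs $\chi$ and $\psi$ with values in $[0,1]$, such that $\chi=1$ on $B(z,a')$, $\psi=1$ on $B(z,a)$, $\chi$ is supported in $B(z,b)$, and $\psi$ is supported in $B(z,a')$. Put $v=\chi u$ and $\Theta=\psi\omega$. Then \eqref{e:passive} holds with
\begin{equation*}
F=\psi\curl f+(u\cdot\grad\psi-\nu\lap\psi)\,\omega-2\nu(\grad\psi\cdot\grad)\omega ,
\end{equation*}
which is bounded on $\T^3\times[0,T)$. The field $\Theta$ is unbounded. Indeed, otherwise $\omega$ would be bounded on $B(z,b)$. The energy bound and interior elliptic estimates would then bound $u$ on $B(z,a)$, which meets $\Sigma$.

Let $Y$ be the flow with drift $v$. If $\sup_{t<T}K(Y_{0,t})\leqs M$ with non-zero probability for some $M$, then Proposition~\ref{p:moments}(ii) and Lemma~\ref{l:cauchy} would bound $\Theta$ in $L^\infty$. Hence, almost surely,
\begin{equation}\label{e:Yunbdd}
\sup_{s<t<T}K(Y_{s,t})=\infty\qquad\text{for every } s<T.
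\end{equation}

Fix a path for which \eqref{e:Yunbdd} holds. The drift $v$ is bounded outside $B(z,a)$. So we may choose $s$ so close to $T$ that no trajectory of $Y$ crosses the region $\{a\leqs|x-z|\leqs a'\}$ during $[s,T)$, in either direction. A trajectory on $[s,t]$ that avoids $B(z,a)$ sees only bounded values of $\grad v$, so its Jacobian matrix and the inverse of that matrix are uniformly bounded. A trajectory that meets $B(z,a)$ stays in $B(z,a')$. It is therefore a trajectory of $X$, with the same Jacobian matrix, whose determinant is $1$. Thus \eqref{e:Yunbdd} provides $t_n\uparrow T$ and $y_n\in B(z,a')$ such that $|\grad X_{s,t_n}\inv(y_n)|\to\infty$. Since $A_s$ is a fixed diffeomorphism, $|\grad A_{t_n}(y_n)|\to\infty$. Any limit point of $(y_n)$ lies in $\Sigma'$.
\end{proof}

\section{Stretching at a Type~I singularity.}\label{s:typeI}
In this section $f=0$, and we rescale time so that $\nu=1$. The idea is that a flow which stretches little must nearly preserve one fixed distribution of directions, and no blow-up limit can do so.

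Let $d\xi$ be the uniform probability measure on the sphere $S^2$. For a trace free matrix $L$, let $V_L(\xi)=L\xi-(\xi\cdot L\xi)\xi$ be the vector field it induces on $S^2$. Its divergence on the sphere is $-3\,\xi\cdot L\xi$.

Fix $t<T$ and a smooth positive probability density $\rho_t$ on $\T^3$. Let $h(x,\xi,s)$ be the solution, for $0\leqs s\leqs t$, of
\begin{equation}\label{e:fp}
-\del_sh=u\cdot\grad h+\lap h+\dv_\xi(V_{\grad u}\,h),\qquad h(x,\xi,t)=\rho_t(x).
\end{equation}
Here $\grad$ and $\lap$ act on $x$. The function $h$ is smooth and positive. We set
\begin{equation*}
\rho=\int_{S^2}h\,d\xi,\qquad I(s)=\int_{\T^3}\int_{S^2}h\,\Big|\grad\log\frac h\rho\Big|^2\,d\xi\,dx .
\end{equation*}
The following is a finite time version of the identities in \cite{bax,bbp}.

\begin{lemma}\label{l:entropy}
We have $\int_0^tI(s)\,ds\leqs3\,\E\log K(X_t)$.
\end{lemma}
\begin{proof}
Let $Z_t$ have density $\rho_t$ and let $\eta_t$ be uniform on $S^2$, independently of each other and of $B$. Put
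\begin{equation*}
Z_s=X_{s,t}\inv(Z_t),\qquad\eta_s=\grad X_{s,t}\inv(Z_t)\,\eta_t,\qquad\xi_s=\eta_s/|\eta_s| .
\end{equation*}
Then $\del_s\xi=V_{\grad u}(\xi)$ and $\del_s\log|\eta|=\xi\cdot(\grad u)\xi$, with $\grad u$ evaluated at $(Z_s,s)$. Equation \eqref{e:fp} is the Fokker-Planck equation of $(Z_s,\xi_s)$ in reversed time. So $h$ is the density of this pair, and $\rho$ is the density of $Z_s$.

Let $H(s)=\iint h\log(h/\rho)$. Then $H(t)=0$, and $H\geqs0$ by Jensen's inequality. Integrating by parts in \eqref{e:fp},
\begin{align*}
-H'(s)&=-\iint\frac{|\grad h|^2}h+\int\frac{|\grad\rho|^2}\rho+\iint h\,\dv_\xi V_{\grad u}\\
&=-I(s)-3\,\frac d{ds}\E\log|\eta_s| .
\end{align*}
Hence $\int_0^tI\,ds=3\,\E\log|\eta_0|-H(0)$. Finally, $|\eta_0|\leqs K(X_t)$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $u$ be a smooth divergence free field on $\R^3\times(-\infty,0)$ with $|u|\leqs C|s|^{-1/2}$ and $|\omega|\leqs C|s|\inv$, whose vorticity satisfies the Navier-Stokes vorticity equation. Suppose that $m$ is a probability measure on $S^2$ such that
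\begin{equation*}
\int V_{\grad u(x,s)}\cdot\grad_\xi\varphi\,dm=0
\end{equation*}
for all $(x,s)$ and all $\varphi\in C^\infty(S^2)$. Then $\omega=0$.
\end{lemma}
\begin{proof}
Push $m$ forward to the projective plane, and let $\Gamma\subset SL_3(\R)$ be its stabilizer. Every matrix $\grad u(x,s)$ lies in the Lie algebra of $\Gamma$. By Furstenberg's lemma \cite{furstenberg}, either $\Gamma$ is compact, or it permutes a finite non-empty family of proper non-zero subspaces.

If $\Gamma$ is compact, it preserves an inner product. Then $u(s)$ is a Killing field of a flat metric, and so is affine. Being bounded, it is constant, and $\omega=0$.

Otherwise all the matrices $\grad u(x,s)$ preserve one fixed line or one fixed plane. Rotate coordinates so that this is the $x_3$ axis or the plane $\{x_3=0\}$, and write $u'=(u_1,u_2)$.
\begin{itemize}
\item For the line, $\del_3u'=0$. So $\del_3u_3=-\del_1u_1-\del_2u_2$ is independent of $x_3$. It vanishes, because $u_3$ is bounded.
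\item For the plane, $\del_1u_3=\del_2u_3=0$. So $\del_1u_1+\del_2u_2=-\del_3u_3$ is constant on horizontal planes. It vanishes, because $u'$ is bounded.
\end{itemize}
In both cases $\del_1u_1+\del_2u_2=0$ and $\omega\cdot\grad u_3=0$. Thus $\omega_3$ solves the advection diffusion equation. The maximum principle and the decay as $s\to-\infty$ give $\omega_3=0$. Now $u'$ is bounded and harmonic on horizontal planes, so it depends only on $(x_3,s)$. Therefore $(\omega\cdot\grad)u'=\omega_3\del_3u'=0$. The whole stretching term vanishes, and the maximum principle gives $\omega=0$.
\end{proof}

From now on we assume that $T<\infty$ and $\norm{u(s)}_{L^\infty}\leqs C_*(T-s)^{-1/2}$. Periodic solutions are mild solutions on $\R^3$. So the smoothing estimates for bounded mild solutions \cite[\S4]{knss} give
\begin{equation}\label{e:smooth}
\norm{\del_s^l\grad^ku(s)}_{L^\infty}\leqs C(k,l,C_*)\,(T-s)^{-(1+k+2l)/2},\qquad T/2\leqs s<T .
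\end{equation}
The next lemma finds a point near which the vorticity is of critical size at every earlier scale.

\begin{lemma}\label{l:active}
There are $\varepsilon>0$ and a continuous function $\phi\geqs1$ on $\R^3$, tending to infinity at infinity and depending only on $C_*$, with the following property. For every $t\in[T/2,T)$ there is a point $z$ such that
\begin{equation}\label{e:active}
N_z(s):=\sup_{y\in\R^3}\frac{(T-s)\,|\omega(z+y\sqrt{T-s},s)|}{\phi(y)}\geqs\varepsilon\qquad\text{for all } s\in[T/2,t].
\end{equation}
\end{lemma}
\begin{proof}
Fix $z$, and use the variables $y=(x-z)/\sqrt{T-s}$ and $\sigma=-\log(T-s)$. Put $U=\sqrt{T-s}\,u$ and $\Omega=(T-s)\,\omega$. By \eqref{e:smooth}, the fields $U$, $\grad U$ and $\grad^2U$ are bounded by a constant $C_1(C_*)\geqs1$. The vorticity equation gives
\begin{equation*}
\mathcal L|\Omega|\leqs|\grad U|\,|\Omega|,\qquad\text{where }\mathcal L=\del_\sigma+1+\big(\tfrac y2+U\big)\cdot\grad-\lap .
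\end{equation*}
Let $\phi=(1+|y|^2/R^2)^{2C_1}$, where $R$ is so large that $C_1|\grad\phi|+|\lap\phi|\leqs\phi/4$. Then
\begin{equation*}
\mathcal L\big(e^{-\sigma/2}\phi\big)\geqs\Big(\frac14+\frac{2C_1|y|^2}{R^2+|y|^2}\Big)e^{-\sigma/2}\phi .
\end{equation*}
The factor in parentheses is at least $C_1$ for $|y|\geqs R$. So it is at least $|\grad U|$ everywhere, provided $|\grad U|\leqs\frac14$ on $B(0,R)$.

A bounded field that is both curl free and divergence free is constant. By compactness, there is therefore $\varepsilon=\varepsilon(C_*)>0$ such that $|\Omega|\leqs\varepsilon\phi$ on $\R^3$ implies $|\grad U|\leqs\frac14$ on $B(0,R)$. The function $N_z$ is continuous. So the comparison principle and a continuity argument show that, for $s_0\geqs T/2$,
\begin{equation}\label{e:decay}
N_z(s_0)<\varepsilon\quad\implies\quad N_z(s)\leqs N_z(s_0)\Big(\frac{T-s}{T-s_0}\Big)^{1/2}\quad\text{for all } s\in[s_0,T).
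\end{equation}
Suppose $N_z(t)<\varepsilon$ for every $z$. Taking $y=0$ in \eqref{e:decay} gives $\norm{\omega(s)}_{L^\infty}\leqs C(T-s)^{-1/2}$. This is integrable in time, so the enstrophy stays bounded, contradicting the maximality of $T$. Hence $N_z(t)\geqs\varepsilon$ for some $z$. For this $z$, \eqref{e:decay} implies \eqref{e:active}.
\end{proof}

We can now prove the last theorem, which we recall in the normalization $\nu=1$.

\begin{theorem*}[\ref{t:typeI}]
There is $\gamma=\gamma(C_*)>0$ such that $\liminf_{t\uparrow T}\E\log K(X_t)/\ell(t)\geqs\gamma$, and $\limsup_{t\uparrow T}\log K(X_t)/\ell(t)\geqs\gamma$ almost surely.
\end{theorem*}
\begin{proof}
Given $t$ close to $T$, take $z$ from Lemma~\ref{l:active}. Choose $\rho_t$ with at least half of its mass in $B(z,\sqrt{T-t})$, and define $h$, $\rho$ and $I$ as above. An \emph{$n$-window} is an interval of the form $\{s: e^{-n}\lambda^2\leqs T-s\leqs e^n\lambda^2\}$, with $\lambda>0$, that is contained in $[\max\{T/2,T-1\},t]$. We claim that there is $n=n(C_*)$ such that
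\begin{equation}\label{e:claim}
\int_JI(s)\,ds\geqs\frac1n\qquad\text{for every $n$-window } J .
\end{equation}

Suppose not. Then for each $n$ there are a solution with constant $C_*$, a choice of $t$, $z$ and $\rho_t$, and an $n$-window for which \eqref{e:claim} fails. Using the scale $\lambda$ of this window, define
\begin{equation*}
u_n(x,s)=\lambda u(z+\lambda x,T+\lambda^2s),\qquad h_n(x,\xi,s)=\lambda^3h(z+\lambda x,\xi,T+\lambda^2s),
\end{equation*}
and let $\rho_n=\int h_n\,d\xi$. These functions are defined for $-e^n\leqs s\leqs-e^{-n}$, and their period is $1/\lambda\geqs e^{n/2}$. The scaling preserves \eqref{e:fp} and $\int I\,ds$.

By \eqref{e:smooth}, a subsequence of $(u_n)$ converges locally, with all derivatives, to a field $u_\infty$ on $\R^3\times(-\infty,0)$. It satisfies the bounds and the vorticity equation in Lemma~\ref{l:rigid}. Since $\phi\to\infty$, \eqref{e:active} shows that $\curl u_\infty(\cdot,-1)\neq0$.

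The functions $\rho_n$ are positive solutions of $-\del_s\rho_n=u_n\cdot\grad\rho_n+\lap\rho_n$, with mass $1$ on a period cell. In the original variables,
\begin{equation*}
|Z_s-Z_t|\leqs2C_*\sqrt{T-s}+\sqrt2\,|B_t-B_s| .
\end{equation*}
So $\rho_n(s)$ has mass at least $\frac14$ in $B(0,C\sqrt{|s|})$, where $C=C(C_*)$. By interior parabolic estimates, a subsequence converges locally, with all derivatives, to a solution $\rho_\infty$ that is non-zero at every time. By the strong maximum principle, $\rho_\infty>0$.

For $\varphi\in C(S^2)$ put $\langle\varphi\rangle_n=\rho_n\inv\int\varphi\,h_n\,d\xi$, so that $|\langle\varphi\rangle_n|\leqs\norm{\varphi}_{L^\infty}$. The Cauchy-Schwarz inequality and the failure of \eqref{e:claim} give
\begin{equation*}
\iint\rho_n\,|\grad\langle\varphi\rangle_n|^2\,dx\,ds\leqs\frac1n\norm{\varphi}_{L^\infty}^2 ,
\end{equation*}
where the integral is over a period cell and the rescaled window. Since $C(S^2)$ is separable, we may assume that each $\langle\varphi\rangle_n$ converges weak-$*$ in $L^\infty$ on compact sets. By the last inequality, the limit is a function $m_s(\varphi)$ of $s$ alone. For smooth $\varphi$, equation \eqref{e:fp} gives
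\begin{equation*}
(\del_s+u_n\cdot\grad+\lap)\big(\rho_n\langle\varphi\rangle_n\big)=\rho_n\,\langle V_{\grad u_n}\cdot\grad_\xi\varphi\rangle_n .
\end{equation*}
The field $V_L$ is linear in $L$, so we may pass to the limit. Using the equation for $\rho_\infty$ and dividing by $\rho_\infty$, we find
\begin{equation}\label{e:limit}
\del_s\,m_s(\varphi)=m_s\big(V_{\grad u_\infty(x,s)}\cdot\grad_\xi\varphi\big)\qquad\text{for every } x,
\end{equation}
in the sense of distributions in $s$.

Average \eqref{e:limit} over $x$ in a large ball. Since $u_\infty(s)$ is bounded, the average of $\grad u_\infty$ tends to zero as the ball grows. Hence $m_s(\varphi)$ is independent of $s$. The functional $\varphi\mapsto m_s(\varphi)$ is linear and positive, and takes the value $1$ on the constant $1$. So it is a probability measure $m$, and the right side of \eqref{e:limit} vanishes for all $(x,s)$. Lemma~\ref{l:rigid} now gives $\curl u_\infty=0$. This contradiction proves \eqref{e:claim}.

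There are at least $\ell(t)/(2n)-C$ non-overlapping $n$-windows, where $C$ depends only on $T$. Summing \eqref{e:claim} over them and using Lemma~\ref{l:entropy}, we obtain the first assertion with $\gamma=1/(6n^2)$.

Finally, let $\Lambda=\limsup_{t\uparrow T}\log K(X_t)/\ell(t)$. By \eqref{e:smooth} and Gronwall's lemma, the quotient is bounded by a deterministic constant for $t$ close to $T$. So Fatou's lemma gives $\E\Lambda\geqs\gamma$. By \eqref{e:length}, $\Lambda$ is unchanged if $X_t$ is replaced by $X_{s,t}$ for any fixed $s<T$. Thus $\Lambda$ depends only on the increments of $B$ on $[s,T]$, for every $s<T$. By Kolmogorov's zero-one law it is almost surely constant, and hence $\Lambda\geqs\gamma$ almost surely.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bax} P. H. Baxendale, \emph{Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms}, Probab. Theory Related Fields \textbf{81} (1989), 521--554.

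\bibitem{bkm} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{bbp} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, \emph{A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations}, Invent. Math. \textbf{227} (2022), 429--516.

\bibitem{bfr} B. Busnello, F. Flandoli and M. Romito, \emph{A probabilistic representation for the vorticity of a three-dimensional viscous fluid and for general systems of parabolic equations}, Proc. Edinb. Math. Soc. \textbf{48} (2005), 295--336.

\bibitem{ckn} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{elns} P. Constantin, \emph{An Eulerian-Lagrangian approach to the Navier-Stokes equations}, Comm. Math. Phys. \textbf{216} (2001), 663--686.

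\bibitem{ci} P. Constantin and G. Iyer, \emph{A stochastic Lagrangian representation of the three-dimensional incompressible Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{61} (2008), 330--345.

\bibitem{furstenberg} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{hj} J. Hoffmann-J\o rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. \textbf{52} (1974), 159--186.

\bibitem{iyer} G. Iyer, \emph{A stochastic perturbation of inviscid flows}, Comm. Math. Phys. \textbf{266} (2006), 631--645.

\bibitem{iyer2} G. Iyer, \emph{A stochastic Lagrangian proof of global existence of the Navier-Stokes equations for flows with small Reynolds number}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 181--189.

\bibitem{kr} A. Khare and B. Rajaratnam, \emph{The Hoffmann-J\o rgensen inequality in metric semigroups}, Ann. Probab. \textbf{45} (2017), 4101--4111.

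\bibitem{knss} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier-Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem{ljs} Y. Le Jan and A. S. Sznitman, \emph{Stochastic cascades and 3-dimensional Navier-Stokes equations}, Probab. Theory Related Fields \textbf{109} (1997), 343--366.

\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, Berlin, 1991.

\bibitem{lr} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379 (2026).

\bibitem{leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{maha} T. Mahithitarmmatorn, \emph{Exact mean-covariance dynamics of the Weber field in the stochastic Lagrangian representation of the 3D Navier-Stokes equations}, arXiv:2608.16915 (2026).

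\bibitem{openai} OpenAI, \emph{Finite time blowup for Navier-Stokes}, preprint (2026).

\bibitem{serrin} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. \textbf{9} (1962), 187--195.
\end{thebibliography}
\end{document}
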